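# The exact vertex-localized Erdős–Gallai and Kopylov theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adak and Chandran bounded the number of edges of a graph in terms of the lengths of the longest cycles through its vertices. We solve the underlying extremal problem exactly. For arbitrary integers $a_1,\dots,a_n\ge2$, we find the maximum number of edges, and of cliques of each order, in a graph whose $i$-th vertex lies on no cycle longer than $a_i$. We also solve this problem for 2-connected graphs, which localizes the theorems of Kopylov and Luo, and we solve both analogous problems for paths.

## 1. Introduction

Graphs are finite and simple. Throughout, $s\ge2$, $N_s(G)$ is the number of copies of $K_s$ in $G$, and $e(G)=N_2(G)$. We write $+$ for disjoint union and $\vee$ for join.

Let $c_G(v)$ be the length of a longest cycle through $v$, or $2$ if there is none. Let $\pi_G(v)$ be the largest number of *vertices* of a path through $v$.

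### Known results

Adak and Chandran [1] localized the Erdős–Gallai theorem [9] as follows. If $u$ maximizes $c_G$, then
$$2e(G)\le\sum_{v\ne u}c_G(v).\tag{1}$$
Equality holds exactly for parent-dominated block graphs. In [2] they extended (1) to
$$N_s(G)\le\sum_{v\neq u}\frac1{c_G(v)-1}\binom{c_G(v)}s.\tag{2}$$
Both papers also prove path analogues. To my knowledge, these are the best previous vertex-localized bounds. The same authors recently gave an exact localization of Zykov's theorem [3], where the local parameter is clique order.

Exact answers were known in the following cases.

* **All vertices have the same bound on cycle or path length.** For edges this is due to Woodall [17], Kopylov [14] and Faudree–Schelp [11]. For cliques, see Chakraborti–Chen [7] and Ji–Ye [12]. Kopylov [14] (edges) and Luo [15] (cliques) solved the cycle problem for 2-connected graphs and the path problem for connected graphs.
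* **One edge of a 2-connected $n$-vertex graph lies on no cycle longer than $k$.** Fan [10] and Wang–Lv (see [12]) treated edges, and Ji–Ye [12] treated cliques. In particular, $2e(G)\le(n-2)(k+1)+2$.

There are also edge-localized inequalities, due to Zhao–Zhang [18] and, with weights, to Ai–Chen–Chen–Zhao [4]. They involve different local data and are not used here.

### New results

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_m)$ be a sequence of positive integers. Put $d_1=\max\{j:\lambda_j\ge j\}$, delete the first $d_1$ terms, and repeat. The resulting numbers $d_1\ge d_2\ge\cdots$ are the sides of the *successive Durfee squares* of $\lambda$ [6]. Define
$$U(\lambda)=K_{d_1}+K_{d_2}+\cdots,$$
with the cliques placed on consecutive intervals of $\{1,\dots,m\}$. Vertex $i$ then lies in a component of order at most $\lambda_i$. If all $\lambda_i$ equal $b$, we write $U(m,b)$. Thus $U(m,b)=qK_b+K_r$, where $m=qb+r$ and $0\le r<b$.

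**Theorem 1.** *Let $a_1\ge\dots\ge a_n\ge2$ be integers, and let $d_1,d_2,\dots$ be the sides of the successive Durfee squares of $\lambda=(a_2-1,\dots,a_n-1)$. Among graphs on $v_1,\dots,v_n$ with $c_G(v_i)\le a_i$ for all $i$,*
$$\max N_s(G)=\sum_j\binom{d_j+1}{s}.$$
*The maximum is attained by $K_1\vee U(\lambda)$.*

For edges, (1) gives $2e(G)\le n-1+\sum\lambda_i$, whereas Theorem 1 gives the optimal bound $2e(G)\le n-1+\sum d_j^2$. So the area of the Ferrers diagram of $\lambda$ is replaced by the area of its Durfee squares. Theorem 1 also implies (2), because $\binom xs/(x-1)$ is nondecreasing for integers $x\geq2$.

For $1\le\mu<m$, put $t=\lfloor(\mu-1)/2\rfloor$. Let $S(m,\mu)$ be $K_t\vee(m-t)K_1$, with one extra edge if $\mu$ is even. Its paths have at most $\mu$ vertices. For $4\le k<n$, the graph
$$H(n,k)=K_1\vee S(n-1,k-1)$$
is 2-connected and has no cycle longer than $k$.

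**Theorem 2.** *Let $a_1\ge\dots\ge a_n=k$ be integers with $4\le k<n$. For $1\le b\le k-3$, put*
$$W_b=K_2\vee\bigl(K_b+U(\lambda^b)\bigr),\qquad \lambda^b=\bigl(\min\{b,\,a_i-b-2\}\bigr)_{i=b+3}^n .$$
*Among 2-connected graphs on $v_1,\dots,v_n$ with $c_G(v_i)\le a_i$ for all $i$,*
$$\max N_s(G)=\max\{N_s(H(n,k)),\,N_s(W_1),\dots,N_s(W_{k-3})\}.$$

For constant sequences, Kopylov and Luo showed that $H(n,k)$ and $W_{k-3}$ suffice. In general they do not. Take $k/2<b\le k-3$, $a_1=\dots=a_{n-1}=2b+2$ and $s=b+2$. As $n\to\infty$, $W_b$ is the only listed graph with unboundedly many copies of $K_s$.

**Theorem 3.** *Let $\lambda_1\ge\dots\ge\lambda_n=\mu\ge1$ be integers, and consider graphs on $v_1,\dots,v_n$ with $\pi_G(v_i)\le\lambda_i$ for all $i$.*

1. *The maximum of $N_s$ is attained by $U(\lambda)$.*
2. *If $3\le\mu<n$, the maximum over connected graphs is attained by $S(n,\mu)$ or by one of the graphs*
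$$K_1\vee\Bigl(K_b+U\bigl((\min\{b,\lambda_i-b-1\})_{i=b+2}^n\bigr)\Bigr),\qquad1\le b\le\mu-2.$$

Constraining a single vertex in Theorem 2 gives the vertex counterpart of the results in [10, 12].

**Corollary 4.** *Let $4\le k<n$. If a 2-connected $n$-vertex graph $G$ has a vertex on no cycle longer than $k$, then*
$$N_s(G)\le\max\bigl\{N_s(H(n,k)),\ N_s\bigl(K_2\vee(K_1+U(n-3,k-3))\bigr)\bigr\}.$$
*This is sharp for all $n,k,s$. In particular, $2e(G)\le(n-3)k+6$.*

It follows that the weights in (1) can be lowered to their minimum over each block.

**Corollary 5.** *Let $G$ be connected with at least two vertices. For each block $B$, put $k_B=\min_{v\in B}c_B(v)$. Let $\mathcal N$ be the set of non-Hamiltonian 2-connected blocks. Then*
$$2e(G)\le\sum_B(|B|-1)k_B-\sum_{B\in\mathcal N}(2k_B-6).$$

This implies (1) and its equality case. It is an equality for $K_2\vee(K_1+qK_{k-3})$ with $q\ge2$. On these graphs, (1) overestimates $e(G)$ by a factor tending to $2$ as $q,k\to\infty$.

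**Method.** We reduce to graphs defined by rooted forests and then optimize over those graphs. The reduction uses a partial version of Kelmans' operation [13]. That operation has been applied to long cycles before, for example in [5, 12], and [12] combines it with contraction as we do. The additional difficulty here is to preserve 2-connectivity and all $n$ constraints at once. We use without proof only basic facts about connectivity, Karamata's inequality, and a theorem of Pósa stated below.

## 2. Forest graphs

A *forest graph* is obtained from a rooted forest by joining every vertex to all its ancestors. These graphs are also called trivially perfect. The *depth* of a vertex is its number of proper ancestors.

A connected forest graph has the form $K_1\vee R$, and a 2-connected one has the form $K_2\vee R$, where $R$ is a forest graph. Counting cliques by their deepest vertex gives
$$N_s(K_j\vee F)=\binom js+\sum_{v\in F}\binom{\operatorname{depth}(v)+j}{s-1}.\tag{3}$$

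Call $f:\mathbb Z_{\ge0}\to\mathbb R$ *admissible* if it is nondecreasing and convex. The functions $i\mapsto\binom{i+j}{s-1}$ are admissible. Define
$$\Phi_f(F)=\sum_{v\in F}f(\operatorname{depth}(v)),\qquad \sigma_f(b)=\Phi_f(K_b)=\sum_{i=0}^{b-1}f(i).$$
We omit the subscript when it is $f$. The function $\sigma$ is convex and $\sigma(0)=0$. When comparing graphs of equal order we may add a constant to $f$. We call this *normalizing*.

**Lemma 6.** *Let $Q$ be a disjoint union of cliques on $\{1,\dots,m\}$ with $\pi_Q(i)\le\lambda_i$ for all $i$, where $\lambda$ is nonincreasing. Then $\Phi(Q)\le\Phi(U(\lambda))$ for every admissible $f$.*

*Proof.* Let $b_1\ge b_2\ge\cdots$ be the orders of the components of $Q$. Let $B_j$ and $D_j$ be the partial sums of $(b_j)$ and $(d_j)$, both padded with zeros. We show $B_j\le D_j$ by induction on $j$.

We may assume $\delta=B_j-D_{j-1}>0$. By induction, $\delta\le b_j$. Each of the $B_j$ vertices $i$ in the $j$ largest components has $\lambda_i\ge b_j$. Hence $\lambda_{D_{j-1}+\delta}=\lambda_{B_j}\ge b_j\ge\delta$, so $d_j\ge\delta$, as required.

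Karamata's inequality now gives $\sum\sigma(b_j)\le\sum\sigma(d_j)$. ∎

Let $t=\lfloor(\mu-1)/2\rfloor$. The depths in $S(m,\mu)$ are $0,1,\dots,t-1,t,\dots,t$, except that one $t$ becomes $t+1$ when $\mu$ is even. So $\Phi(S(m,\mu))$ is nondecreasing in $\mu$. Put $\varepsilon_\mu=1$ for even $\mu$ and $\varepsilon_\mu=0$ for odd $\mu$. If $f(t)=0$, then
$$\Phi(S(m,\mu))=\sigma(t)+\varepsilon_\mu f(t+1),\qquad \sigma(r)\ge\sigma(t)\ \text{ for all }r\ge0.\tag{4}$$

## 3. Reduction to forest graphs

Let $xw$ be an edge of $G$, and let $D$ be a union of components of $G-\{x,w\}$. The *shift from $w$ to $x$ on $D$* replaces the edge $wz$ by $xz$ for every $z\in(D\cap N(w))\setminus N(x)$. The shift is *full* if $D=V(G)\setminus\{x,w\}$.

**Lemma 7.** *Let $G'$ be the result of this shift.*

1. *$N_s(G')\ge N_s(G)$.*
2. *$c_{G'}(v)\le c_G(v)$ for $v\ne x$, and $c_{G'}(x)\le\max\{c_G(x),c_G(w)\}$.*
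3. *If $G$ is 2-connected and $D$ is a single component containing a common neighbour of $x$ and $w$, then $G'$ is 2-connected.*

*Proof.* (1) A destroyed clique $K$ contains $w$, avoids $x$, and satisfies $K\setminus\{w\}\subseteq D$. Replacing $w$ by $x$ maps the destroyed cliques injectively to new cliques.

(2) Let $C$ be a cycle of $G'$ using a new edge. All new edges are incident with $x$.

Suppose $w\notin C$. If both edges of $C$ at $x$ are new, replace $x$ by $w$. If only $xz$ is new, replace it by the path $xwz$.

Suppose $w\in C$. Then $C-\{x,w\}$ consists of one or two paths, each joined along $C$ to $x$ at one end and to $w$ at the other. If such a path is joined to $x$ by a new edge, it lies in $D$. Its end next to $x$ is then adjacent to $w$ in $G$. Its end next to $w$ kept its edge to $w$, so it is adjacent to $x$ in $G$. Reverse each such path.

In every case we obtain a cycle of $G$ that is at least as long as $C$, contains $V(C)\setminus\{x\}$, and contains $x$ or $w$.

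(3) For $u\notin\{x,w\}$, the graph $G'-u$ is connected, since each deleted edge $wz$ can be replaced by $wxz$. The graph $G'-w$ contains $G-w$. Finally, $G'-x$ is connected, because $w$ still has a neighbour in each component of $G-\{x,w\}$. ∎

Suppose the vertices of a graph are linearly ordered so that
$$N[w]\subseteq N[x]\quad\text{for every edge }xw\text{ with }x<w.\tag{5}$$
Then the relation "earlier and adjacent" is transitive, and the earlier neighbours of each vertex form a clique. So the graph is a forest graph.

**Lemma 8.** *For every connected graph $G$ there is a connected forest graph $F$ on $V(G)$ with $\pi_F\le\pi_G$ and $N_s(F)\ge N_s(G)$.*

*Proof.* Fix an order of the vertices in which $\pi_G$ is nonincreasing. Apply full shifts from later to earlier vertices until (5) holds. This terminates, since each nontrivial shift decreases the sum over all edges of the positions of their ends.

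Full shifts preserve connectivity and commute with adding a universal vertex. Since $\pi_G(v)+1=c_{K_1\vee G}(v)$, Lemma 7 shows that the original bounds on $\pi$ are preserved and that $N_s$ does not decrease. ∎

Say that $G^*$ *dominates* $G$ if they have the same vertex set, $c_{G^*}\le c_G$ pointwise, and $N_s(G^*)\ge N_s(G)$ for all $s\ge2$. This relation is transitive.

We will use the following observation twice. If $R$ has no Hamiltonian path and its longest path has $p$ vertices, then
$$\pi_{K_1\vee R}\ge p+2\quad\text{and}\quad c_{K_2\vee R}\ge p+3\quad\text{at every vertex.}\tag{6}$$
Indeed, the added vertices link a longest path of $R$ to any chosen vertex of $R$ outside that path.

**Proposition 9.** *Every 2-connected graph $G$ is dominated by a 2-connected forest graph.*

*Proof.* We use induction on $n=|G|$. If $G$ is Hamiltonian, take $K_n$.

Suppose next that $\min c_G=n-1$. We use an argument of Erdős [8]. Pósa's theorem [16] says that a non-Hamiltonian graph of order $n\ge3$ has, for some $1\le j<n/2$, at least $j$ vertices of degree at most $j$. Here $j\ge2$ by 2-connectivity, and
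$$N_s(G)\le\binom{n-j}s+j\binom j{s-1}=N_s\bigl(K_j\vee(K_{n-2j}+jK_1)\bigr).$$
The last graph is a non-Hamiltonian 2-connected forest graph, so it dominates $G$.

From now on, assume $\min c_G\le n-2$.

**Step 1: shifting.** Fix an order of the vertices in which $c_G$ is nonincreasing. Apply nontrivial shifts of the kind in Lemma 7(3), from later to earlier vertices, for as long as possible. As before, this terminates. The result is 2-connected and dominates $G$, so we rename it $G$. It has the following property.

> (∗) If $xw$ is an edge with $x<w$, and a component $D$ of $G-\{x,w\}$ contains a common neighbour of $x$ and $w$, then $N(w)\cap D\subseteq N(x)$.

If (5) holds, we are done. Otherwise, by (∗), there are an edge $xw$ and a component $D$ of $G-\{x,w\}$ containing no common neighbour of $x$ and $w$. A shortest $x$–$w$ path through $D$, together with $xw$, is a *hole*: an induced cycle of length at least four.

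**Step 2: a triangle-free subgraph.** Choose a minimal induced subgraph $A$ of $G$ such that

* $A$ is 2-connected and contains a hole, and
* the neighbourhood of each component of $G-V(A)$ consists of the two ends of an edge of $A$.

Such a subgraph exists, because $G$ itself qualifies.

*For every edge $xw$ of $A$, the graph $A-\{x,w\}$ is connected.* Suppose not. The hole lies in $A'=A[D\cup\{x,w\}]$ for some component $D$ of $A-\{x,w\}$, and $A'$ is 2-connected. A component of $G-V(A)$ with a neighbour in $D$ is attached to an edge of $A'$, and it remains a component of $G-V(A')$. Every other component of $G-V(A')$ has neighbourhood $\{x,w\}$. This contradicts minimality.

*The graph $A$ is triangle-free.* By the previous paragraph and (∗), we have $N_A[w]\subseteq N_A[x]$ whenever $x<w$ and $xw$ lies in a triangle of $A$. Suppose $A$ has a triangle, and let $x$ be the earliest vertex in any triangle of $A$. If $xw$ lies in a triangle of $A$, then so does $xu$ for every $u\in N_A(w)\setminus\{x\}$. Since $A-x$ is connected, $x$ is adjacent to all other vertices of $A$, and every edge of $A$ lies in a triangle. So the ends of every edge have nested closed neighbourhoods in $A$. This is impossible for an edge of a hole.

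**Step 3: freeing an edge.** For $e\in E(A)$, let $T_e$ be the union of the components of $G-V(A)$ attached to $e$. Let $\tau(e)$ be the largest number of inner vertices of a path in $G[T_e\cup e]$ joining the ends of $e$. If $T_e\neq\emptyset$, then $G[T_e\cup e]$ is 2-connected.

Give each cycle $Z$ of $A$ the weight $|Z|+\sum_{e\in E(Z)}\tau(e)$. Expanding its edges into paths gives a cycle of $G$ of that length. Fix a cycle $Z$ of maximum weight $M$, and a vertex $v_0$ minimizing $c_G$.

Let $e'=x'z'$ be an edge of $Z$ with the largest value of $\tau$. Since $|Z|\ge4$, there is another edge $e=xz$ of $Z$ with $v_0\notin e$. Name its ends so that $c_G(x)\ge c_G(z)$.

Form $G_1$ by moving $T_e$ from $e$ to $e'$: edges from $T_e$ to $x$ now go to $x'$, and edges from $T_e$ to $z$ now go to $z'$. Then $N_s(G_1)=N_s(G)$. Also, $G_1$ is 2-connected, since it is built from 2-connected graphs glued along edges.

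We claim that $c_{G_1}\le c_G$. A cycle of $G_1$ avoiding $T_e$ is a cycle of $G$, so let $C$ be a cycle of $G_1$ meeting $T_e$.

First suppose $V(C)\subseteq T_e\cup e'$. Then $C$ has a copy in $G[T_e\cup e]$, which accounts for its vertices in $T_e$. By Menger's theorem, there are two disjoint paths in $G[T_e\cup e]$ from $\{x,z\}$ to this copy. With the longer arc between their ends, they form an $x$–$z$ path with at least $|C|/2$ edges. Thus
$$|C|\le2\tau(e)+2\le\tau(e)+\tau(e')+2\le M\le\min\{c_G(x'),c_G(z')\}.$$

Otherwise, $C$ is the union of two $x'$–$z'$ paths $P$ and $P'$ with nonempty interiors, where the interior of $P$ lies in $T_e$ and $P'$ avoids $T_e$. Let $i\le\tau(e)$ be the number of inner vertices of $P$. Let $P_0$ be the copy of $P$ joining $x$ to $z$ in $G$. There are two possibilities.

* *The interior of $P'$ lies in $T_{e'}$.* In $Z$, replace $e$ by $P_0$ and $e'$ by $P'$. This gives a cycle of $G$ containing $V(C)$.
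* *The path $P'$ avoids $T_{e'}$.* Write $|P'|$ for its number of vertices. Closing $P'$ by a longest path through $T_{e'}$ gives a cycle of $G$ of length $|P'|+\tau(e')\ge|C|$. This accounts for the vertices of $P'$. Replacing the excursions of this cycle outside $A$ by edges gives a cycle of $A$, so $|P'|+\tau(e')\le M$. Hence
$$|C|=|P'|+i\le M-\tau(e')+i\le M-\tau(e)+i.$$
The right side is the length of the cycle obtained from $Z$ by replacing $e$ with $P_0$ and expanding all other edges maximally. This accounts for the inner vertices of $P$.

This proves the claim.

**Step 4: contraction.** In $G_1$, the edge $xz$ lies in no triangle, and $G_1-\{x,z\}$ is connected, by Step 2. Contract $xz$ to a vertex named $x$, and call the resulting 2-connected graph $G_2$. Then $e(G_2)=e(G)-1$ and $N_s(G_2)\ge N_s(G)$ for $s\ge3$.

The graph $G_2$ arises from the full shift from $z$ to $x$ in $G_1$ by deleting $z$. Since $c_G(x)\ge c_G(z)$, Lemma 7 gives $c_{G_2}\le c_G$ on $V(G_2)$.

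By induction, $G_2$ is dominated by a forest graph $K_2\vee R$. This graph has $n-1$ vertices and contains $v_0$, and $c_G(v_0)\le n-2$. Therefore $R$ has no Hamiltonian path. If a longest path of $R$ has $p$ vertices, then (6) gives $\min c_G=c_G(v_0)\ge p+3$.

Now add $z$ to $R$ as an isolated vertex. This adds two edges to $K_2\vee R$, and every new cycle has length at most $p+3$. The resulting 2-connected forest graph dominates $G$. ∎

## 4. Optimizing over forest graphs

**Proposition 10.** *Let $F$ be a connected forest graph of order $m$, and let $f$ be admissible. Put $p=\max\pi_F$, $\mu=\min\pi_F$ and $t=\lfloor(p-1)/2\rfloor$.*

**(A)** *Suppose $p<m$. Then either $\Phi(F)\le\Phi(S(m,\mu))$, or there is a graph $F^*=K_1\vee(K_{b_1}+\dots+K_{b_\ell})$ on $V(F)$ with $\pi_{F^*}\le\pi_F$ and $\Phi(F)\le\Phi(F^*)$.*

**(B)** *Either $\Phi(F)\le\Phi(K_p+(m-p)K_1)$, or $p<m$ and $\Phi(F)\le\Phi(S(m,p))$.*

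**(C)** *If $\mu\le\beta\le p$ and $\sigma(\beta)\ge\beta f(t)$, then $\Phi(F)\le\Phi(K_\beta+U(m-\beta,\mu))$.*

**(D)** *There is a disjoint union of cliques $Q$ on $V(F)$ with $\pi_Q\le\pi_F$ and $\Phi(F)\le\Phi(Q)$.*

*Proof.* We prove all four statements, for all admissible $f$, by induction on $m$. They are unaffected by normalizing $f$.

If $p=m$, then $\mu=m$, and everything follows from $\Phi(F)\le\Phi(K_m)$. This holds because the $i$-th smallest depth in $F$ is at most $i-1$. So assume $p<m$.

### Proof of (A)

Let $y$ be the root of $F$, and let $R=F-y$. Then $R$ has no Hamiltonian path. Let $R_1$ be a component containing a longest path of $R$, and let $m_1,p_1,\mu_1,t_1$ be its parameters.

Put $g(i)=f(i+1)$, and normalize so that $g(t_1)=0$. For every forest graph $R'$ we have $\Phi_f(K_1\vee R')=f(0)+\Phi_g(R')$.

Apply (D), with $g$, to each other component of $R$. This replaces $R-V(R_1)$ by a disjoint union of cliques $Q$ without decreasing $\Phi_g$. Let $\beta\le p_1$ be the largest order of a component of $Q$, with $\beta=0$ if $Q$ is empty. By (6), and by joining paths through $y$,
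$$\begin{aligned}
\pi_F(v)&\ge p_1+2&&(v\in F),\\
\pi_F(v)&\ge\pi_Q(v)+p_1+1&&(v\in Q),\\
\pi_F(v)&\ge\pi_{R_1}(v)+\beta+1&&(v\in R_1).
\end{aligned}\tag{7}$$

In Cases 1, 3 and 4 below, we choose a disjoint union of cliques $Q_1$ on $V(R_1)$ with $\Phi_g(Q_1)\ge\Phi_g(R_1)$. Its components have order at most $p_1$, and we place its first clique on vertices of a longest path of $R_1$. We then take $F^*=\{y\}\vee(Q_1+Q)$.

A path of $F^*$ meets at most two components of $Q_1+Q$, so (7) gives $\pi_{F^*}\le\pi_F$ on $Q$. The inequality at $y$ follows from those at the other vertices, since $y$ lies on every longest path of $F$. So only the vertices of $R_1$ need checking.

*Case 1: $\Phi_g(R_1)\le\Phi_g(K_{p_1}+(m_1-p_1)K_1)$.* Take $Q_1=K_{p_1}+(m_1-p_1)K_1$. Then $\pi_{F^*}\le p_1+1+\max\{1,\beta\}$ on the first clique, and $\pi_{F^*}\le p_1+2$ on the rest of $Q_1$. By (7), this suffices.

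In the remaining cases we assume that Case 1 fails. Then (B) and (4) give
$$\Phi_g(R_1)\le\sigma_g(t_1)+\varepsilon_{p_1}g(t_1+1).\tag{8}$$

*Case 2: $\sigma_g(\beta)\le0$.* By convexity, $\sigma_g\le0$ on $\{0,\dots,\beta\}$, so $\Phi_g(Q)\le0$. By (8) and (4), $\Phi_g(R)\le\Phi_g(S(m-1,p_1))$. Since $p_1+2\le\mu$,
$$\Phi_f(F)\le\Phi_f(S(m,p_1+2))\le\Phi_f(S(m,\mu)).$$

*Case 3: $\sigma_g(\beta)>0$ and $\mu_1\le\beta$.* By (C), we may take $Q_1=K_\beta+U(m_1-\beta,\mu_1)$. Each $v\in R_1$ lies in a component of $Q_1$ of order at most $\pi_{R_1}(v)$. All components of $Q_1+Q$ have order at most $\beta$. So (7) suffices.

*Case 4: $\sigma_g(\beta)>0$ and $\mu_1>\beta$.* Take $Q_1=K_{\mu_1}+U(m_1-\mu_1,\beta)$. Since $\sigma_g(\beta)>0$, we have $\beta>t_1$. Therefore
$$\sigma_g(\mu_1)\ge\sigma_g(\beta)+g(\beta)\ge g(t_1+1)\ge0.$$
Each copy of $K_\beta$ contributes positively to $\Phi_g(Q_1)$, and the remainder clique contributes at least $\sigma_g(t_1)$. So $\Phi_g(Q_1)\ge\Phi_g(R_1)$ by (8). Every path of $F^*$ has at most $\mu_1+\beta+1$ vertices, so (7) again suffices.

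This proves (A).

For (B) and (C), we record some facts about $F^*$ when the second alternative of (A) holds. Order its cliques so that $b_1\ge\dots\ge b_\ell\ge1$, and put $b=b_2$. Since $\pi_{F^*}\le\pi_F$, the graph $F^*$ has no Hamiltonian path, and
$$\ell\ge3,\qquad b_1+b+1\le p,\qquad b_1+2\le\mu,\qquad 1\le b\le t.\tag{9}$$
Its depths are $0,1,\dots,b_1$, together with $1,\dots,b_j$ for each $j\ge2$.

### Proof of (B)

If $\Phi(F)\le\Phi(S(m,\mu))$, we are done, as $\mu\le p$. Otherwise we use convexity, as in [14, 15]. For $0\le j\le t$, put
$$h(j)=\sigma(p-j)+(m-p+j)f(j).$$
All depths in $F^*$ other than the initial $0,\dots,b_1$ are at most $b$. Since $b\le b_1\le p-b-1$, we have $\Phi(F^*)\le h(b)$.

The first term of $h$ is convex. Its second term has second difference
$$(m-p+j)\bigl(f(j+1)-2f(j)+f(j-1)\bigr)+f(j+1)-f(j-1)\ge0.$$
Hence $h(b)\le\max\{h(0),h(t)\}$. Finally, $h(0)=\Phi(K_p+(m-p)K_1)$ and $h(t)=\Phi(S(m,p))$.

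### Proof of (C)

Suppose first that $\Phi(F)\le\Phi(S(m,\mu))$. Put $t'=\lfloor(\mu-1)/2\rfloor$, and normalize so that $f(t')=0$. Convexity gives $\sigma(2t'+1)\ge0$, so $\sigma(\mu)\ge\varepsilon_\mu f(t'+1)\ge0$. The graph $U(m,\mu)$ contains at least one $K_\mu$. By (4) and Lemma 6,
$$\Phi(S(m,\mu))\le\Phi(U(m,\mu))\le\Phi(K_\beta+U(m-\beta,\mu)).$$
Here Lemma 6 is applied to the sequence with $\beta$ terms $\beta$ followed by $m-\beta$ terms $\mu$.

Otherwise, write $m-\beta=q\mu+r$ with $0\le r<\mu$. It suffices to prove
$$\Phi(F^*)\le\sigma(\beta)+q\sigma(\mu)+\sigma(r).\tag{10}$$

*Suppose $q\ge1$.* Normalize so that $f(1)+\dots+f(b)=0$. Then $f(0)\le0\le f(b)$, and convexity gives $f(0)+f(b+1)\ge0$. Also, $f(1)+\dots+f(j)\le0$ for $j\le b$, so $\Phi(F^*)\le\sigma(b_1+1)$. By (9) and the hypothesis on $\beta$,
$$\begin{aligned}
\sigma(\beta)&\ge\beta f(t)\ge bf(b),\\
\sigma(\mu)&\ge\sigma(b_1+1)+f(b+1)\ge f(0)+f(b+1)\ge0,\\
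\sigma(r)&\ge f(0)-bf(b).
\end{aligned}$$
The last line holds because the negative terms among $f(1),\dots,f(b)$ sum to minus the sum of the positive ones. Adding the three bounds shows that the right side of (10) is at least $\sigma(b_1+1)$, as required.

*Suppose $q=0$.* Cancel the depths $0,\dots,b_1$ from $F^*$ and from $K_\beta+K_r$. Let the remaining depths be $\xi_1\le\dots\le\xi_N$ and $\eta_1\le\dots\le\eta_N$, respectively.

Since $\ell\ge3$, we have $N\ge2$ and $\xi_1=\xi_2=1$. Consecutive $\xi_i$ differ by at most one, and $\xi_N=b$. Hence $\xi_i\le\min\{i-1,b\}$ for $i\ge2$.

The $\eta_i$ are $0,\dots,r-1$ together with $b_1+1,\dots,\beta-1$. No value at most $b$ is repeated, so $\eta_i\ge\min\{i-1,b\}$. Also $\eta_N\ge b+1$, because $\beta\ge b_1+2$. Therefore
$$\sum_i\bigl(f(\eta_i)-f(\xi_i)\bigr)\ge f(0)-f(1)+f(b+1)-f(b)\ge0,$$
which proves (10).

### Proof of (D)

Convexity and monotonicity give $\sigma(p)\ge pf(t)$. Apply (C) with $\beta=p$, and place $K_p$ on a longest path of $F$. ∎

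## 5. Proofs of the main results

For Theorems 1 and 2, take $f(i)=\binom{i+1}{s-1}$, so that $N_s(K_1\vee F)=\Phi(F)$ by (3). If $u$ is the added vertex of $K_1\vee F$, then
$$c_{K_1\vee F}(v)=\pi_F(v)+1\quad(v\in F),\qquad c_{K_1\vee F}(u)=\max\pi_F+1.\tag{11}$$

**Proof of Theorem 1.** The graph $K_1\vee U(\lambda)$, with $v_1$ as the added vertex, satisfies the constraints and has the stated number of cliques.

Let $G$ satisfy the constraints, with $n\ge2$. Adding bridges changes no value of $c_G$, so we may assume that $G$ is connected. For each block $B$, let $r_B$ be its vertex nearest to $v_1$. The sets $V(B)\setminus\{r_B\}$ partition $\{v_2,\dots,v_n\}$.

We claim that $V(B)\setminus\{r_B\}$ carries a disjoint union of cliques $Q_B$ with $\pi_{Q_B}\le c_G-1$ and $N_s(B)\le\Phi(Q_B)$. If $B=K_2$, take $Q_B=K_1$.

Otherwise, by Proposition 9, $B$ is dominated by $\{u\}\vee F$ for some connected forest graph $F$. Proposition 10(D) and (11) give a union of cliques with the two required properties, but on $V(B)\setminus\{u\}$. Each of its components has order at most $\max\pi_F\le c_G(u)-1$. So if $u\ne r_B$, we may put $u$ in place of $r_B$. This proves the claim.

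Lemma 6 now gives
$$N_s(G)=\sum_BN_s(B)\le\sum_B\Phi(Q_B)\le\Phi(U(\lambda))=\sum_j\binom{d_j+1}s.\qquad∎$$

**Proof of Theorem 2.** All the listed graphs are 2-connected, and $H(n,k)$ satisfies the constraints. In $W_b$, put $v_1,\dots,v_{b+2}$ on $K_2\vee K_b$. A cycle meets at most two components of $K_b+U(\lambda^b)$. Hence $c_{W_b}(v_i)\le a_i$ for $i\ge b+3$, and no cycle is longer than $a_{b+3}$. So $W_b$ also satisfies the constraints.

For the upper bound, Proposition 9 lets us assume $G=K_1\vee F$, where $F$ is a connected forest graph. By (11) and $k<n$, the graph $F$ has no Hamiltonian path, and $\min\pi_F\le k-1$. Apply Proposition 10(A). Its first alternative gives
$$N_s(G)\le\Phi(S(n-1,k-1))=N_s(H(n,k)).$$

Its second alternative, with (11), gives a graph
$$G^*=K_2\vee(K_{b_1}+\dots+K_{b_\ell}),\qquad b_1\ge\dots\ge b_\ell\ge1,\quad\ell\ge3,$$
that satisfies the constraints and has $N_s(G^*)\ge N_s(G)$. Its $c$-values are $b_1+b_2+2$ on $K_2\vee K_{b_1}$, and $b_1+b_j+2$ on $K_{b_j}$ for $j\ge2$.

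In this order the $c$-values are nonincreasing. We may therefore relabel the vertices as $v_1,\dots,v_n$ in this order without violating the constraints. Put $b=b_1$. Then $b\le k-3$, and for $i\ge b+3$ the clique $K_{b_j}$ containing $v_i$ has order at most $\min\{b,a_i-b-2\}$. By (3) and Lemma 6, $N_s(G^*)\le N_s(W_b)$. ∎

**Proof of Theorem 3.** The listed graphs satisfy the constraints, as above. Take $f(i)=\binom i{s-1}$, so that $\Phi=N_s$.

For part 1, apply Lemma 8 and Proposition 10(D) to each component, and then apply Lemma 6.

For part 2, apply Lemma 8 and Proposition 10(A). The first alternative gives the bound $N_s(S(n,\mu))$. In the second, list the vertices of $F^*$ with the root first, followed by the cliques in nonincreasing order of size. Then $\pi_{F^*}$ is nonincreasing, and it equals $b_1+b_j+1$ on the $j$-th clique for $j\ge2$. So $b=b_1\le\mu-2$, and for $i\ge b+2$ the clique containing the $i$-th vertex has order at most $\min\{b,\lambda_i-b-1\}$. Now (3) and Lemma 6 finish the proof. ∎

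**Proof of Corollary 4.** Apply Theorem 2 to the sequence $(n,\dots,n,k)$. Write $W_b=K_2\vee(K_{b_1}+\dots+K_{b_\ell})$ with $b_1\ge\dots\ge b_\ell$. Then $b_1+b_\ell\le k-2$.

Move $b_\ell-1$ vertices from the last clique to the first. By convexity, this does not decrease $N_s$. Now the last clique is $K_1$ and all others have order at most $k-3$, so Lemma 6 gives the stated bound. Both graphs in that bound have a vertex on no cycle longer than $k$, so it is sharp.

For the edge bound, a clique of order $j\le k-3$ joined to $K_2$ contributes $j(j+3)/2\le jk/2$ edges. Hence
$$2e\bigl(K_2\vee(K_1+U(n-3,k-3))\bigr)\le(n-3)k+6.$$
Write $k=2\alpha+\varepsilon$ with $\varepsilon\in\{0,1\}$. Then $2e(H(n,k))=2\alpha n-\alpha(\alpha+1)+2\varepsilon$, and so
$$(n-3)k+6-2e(H(n,k))=(\alpha-2)(\alpha-3)+\varepsilon(n-5)\ge0.\qquad∎$$

**Proof of Corollary 5.** If $B\notin\mathcal N$, then $k_B=|B|$. So $2e(B)\le(|B|-1)k_B$, with equality exactly when $B$ is complete.

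If $B\in\mathcal N$, then $4\le k_B<|B|$ by Proposition 9 and (6). Corollary 4 gives $2e(B)\le(|B|-1)k_B-(2k_B-6)$. Summing over the blocks proves the result. ∎

To recover (1), make $G$ connected by adding bridges, and define $r_B$ with respect to a vertex $u$ maximizing $c_G$. Then use $k_B\le c_G(v)$ for $v\in V(B)\setminus\{r_B\}$. Since $2k_B-6>0$ for $B\in\mathcal N$, equality in (1) holds exactly when $G$ is connected, every block is complete, and $c_G(v)=|B|$ for all $v\in V(B)\setminus\{r_B\}$. These are the parent-dominated block graphs of [1].
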